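\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}

\begin{document}
\begin{center}
{\Large\bf The exact limit of convergence of the Moser normal form\\[2pt] of the H\'enon map}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm

\noindent{\small{\bf Abstract:} Near its unstable point the area-preserving H\'enon map has the normal form $\xi'=\Lambda(c)\xi$, $\eta'=\eta/\Lambda(c)$, with $c=\xi\eta$. The radius of convergence $c_{max}$ of $\Lambda$ has so far been estimated only numerically. We prove that, for every value of the parameter $\kappa$, all non-constant coefficients of $\log\Lambda$ have the same sign, and we give convergent formulae for the Moser invariant curves with $0<c<c_{max}$. For $\cosh\kappa\le3$, a range that includes all values for which the second fixed point $S$ is elliptic, we find an exact formula for $c_{max}$ in terms of a one-dimensional variational constant. For the standard value $\kappa=1.43$ it gives $0.4805<c_{max}<0.4832$, slightly below the published estimate $0.49$. In the same range $\Lambda(c_{max})=1$ and the Moser curves leave no hole around $S$. Every bounded orbit other than $S$, regular or chaotic, lies on one of them. For $\cosh\kappa>3$ we show instead that $\Lambda(c_{max})>1$ and that the limit is set by the formation of a cusp.}

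\section{Introduction}

Moser (1956) proved that the normal form of an analytic area-preserving map converges near a hyperbolic fixed point. The hyperbolae $\xi\eta=c$ are then mapped by a canonical transformation $\Phi$ onto invariant curves, called Moser curves. For the H\'enon map, da Silva Ritter et al.\ (1987) extended the convergence along the whole asymptotic curves, and used the series to find homoclinic and periodic orbits (see also Efthymiopoulos et al.\ 2014). These theorems concern small $|c|$.

The global question was studied numerically by Harsoula, Contopoulos and Efthymiopoulos (2015, hereafter HCE). For $\kappa=1.43$ they found that $\Lambda$ and $\Phi$ converge up to $|c|\simeq0.49$. They also found that the Moser curves enter the island around the stable point $S$, but leave a hole at its center. Contopoulos and Harsoula (2015) considered other values of $\kappa$, and found no such hole for $\kappa=2$, where $S$ is unstable (see the review by Contopoulos et al.\ 2016). To our knowledge there has been no formula for the limiting value of $c$, and no proof concerning the region covered by the Moser curves.

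Our aims are: i) to find the radius of convergence of $\Lambda$ exactly, ii) to explain what happens at this limit, iii) to give convergent formulae for the Moser curves up to it, and iv) to show that they contain the bounded orbits. One numerical finding of HCE remains unproved. Our formulae for $\Phi$ are summed by harmonics. For its canonical Taylor series, summed by total degree, we prove that the boundary of convergence is a hyperbola $|c|=c_\Phi\le c_{max}$, but not that $c_\Phi=c_{max}$.

We use ideas from two other fields. The first is the chain of random matrices studied by Gross and Klebanov (1990) and Parisi (1990), and its reduction to fermions, which goes back to Br\'ezin et al.\ (1978). Matytsin and Zaugg (1997) described its planar limit by a functional equation which, for a cubic potential, amounts to the invariance of a curve under the H\'enon map. These non-rigorous studies predict a transition of Kosterlitz--Thouless type, and the change at $\cosh\kappa=3$ proved below is its counterpart. The second is the theory of nonlocal travelling waves. From it we take the use of cones of unimodal functions (Benjamin et al.\ 1990), maximization within such a cone (Herrmann 2010), and positivity of the kernel as a means to control the linearized equation (Albert and Levandosky 2026).

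In section 2 we state the results. Section 3 treats the Moser curves as complex cylinders, and section 4 finds the signs of the coefficients. In sections 5 and 6 we follow the curves to their limit and compute $c_{max}$. Section 7 deals with the series for $\Phi$, and section 8 with the island of stability. Section 9 contains the conclusions.

\section{Domain of convergence}

We consider, for $\kappa>0$, the map
\begin{equation}\label{map}
\begin{aligned}
x'&=\cosh(\kappa)\,x+\sinh(\kappa)\,(y-x^2/\sqrt2),\\
y'&=\sinh(\kappa)\,x+\cosh(\kappa)\,(y-x^2/\sqrt2).
\end{aligned}
\end{equation}
Set $\lambda=e^\kappa$, $m=2\cosh\kappa-2$, $\nu=2\sinh\kappa$ and $p=x\sinh\kappa/\sqrt2$. The values of $p$ along an orbit obey
\begin{equation}\label{rec}
p_{j+1}+p_{j-1}=(m+2)p_j-p_j^2,
\end{equation}
and $(p_0,p_1)$ are coordinates on the plane. The fixed points are $O$ ($p=0$) and $S$ ($p=m$). The point $S$ is elliptic for $m<4$, i.e.\ for $\cosh\kappa<3$.

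By Moser's theorem there is a near-identity canonical transformation $(u,v)=\Phi(\xi,\eta)$, with $x=(u+v)/\sqrt2$ and $y=(u-v)/\sqrt2$, which converges near $O$ and brings the map to the form
\[
\xi'=\Lambda(c)\xi,\qquad \eta'=\eta/\Lambda(c),\qquad c=\xi\eta .
\]
The series $\Lambda$ is unique, even among formal solutions. The series $\Phi$ is unique up to $(\xi,\eta)\to(f\xi,\eta/f)$ with $f=f(c)$, $f(0)=1$, which does not change the curves. Since (\ref{rec}) is symmetric under $j\to-j$, the exchange of $\xi$ and $\eta$ in $x(\xi,\eta)$ is a change of this kind. Applying its square root we can take $x(\xi,\eta)=x(\eta,\xi)$, and we do so.

We use the variables
\[
I=\tfrac14c\sinh^2\kappa,\qquad \theta=\tfrac12\log(\xi/\eta),\qquad \mu=\log\Lambda .
\]
Then $p=Q(\theta,I)=\sum_{n\in\mathbb Z}q_n(I)e^{n\theta}$, with $q_{-n}=q_n$ and $q_1=\sqrt I\,(1+O(I))$. Writing $Q^\pm=Q(\theta\pm\mu,I)$, the conjugacy and the conservation of area read
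\begin{equation}\label{Qeq}
Q^++Q^-=(m+2)Q-Q^2,\qquad
\partial_\theta Q^+\,\partial_IQ-\partial_IQ^+\,\partial_\theta Q=\nu .
\end{equation}
The Moser curve is $(p_0,p_1)=(Q,Q^+)$. The lowest orders are
\begin{equation}\label{low}
q_0\simeq\frac{2I}{m},\qquad q_2\simeq-\frac{I}{m(m+3)},\qquad
\mu\simeq\kappa-\frac{4m+10}{\nu m(m+3)}\,I .
\end{equation}

\begin{theorem}\label{T1}
Let $\kappa>0$.

(a) All Taylor coefficients of $\kappa-\log\Lambda(c)$ are non-negative. The series $\log\Lambda$, $\Lambda$ and $1/\Lambda$ have the same finite radius of convergence $c_{max}$, and $|\Lambda|>1$ for $|c|<c_{max}$.

(b) $\Phi$ continues analytically to the whole real region $0\le\xi\eta<c_{max}$. The power series $q_0$ and $A_n=q_n^2$ converge for $|c|<c_{max}$. For $0<c<c_{max}$ and all $\theta$,
\begin{equation}\label{harm}
Q=q_0+2\sum_{n\ge1}(-1)^{n+1}\sqrt{A_n}\,\cosh n\theta .
\end{equation}

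(c) The domain of convergence of the Taylor series of $\Phi$ in $\mathbb C^2$ is $|\xi\eta|<c_\Phi$, for some $c_\Phi\le c_{max}$. For no canonical choice of $\Phi$ does this domain extend beyond $|\xi\eta|=c_{max}$. After a non-canonical relabelling of the hyperbolae, the Taylor series converges on the whole region in (b).
\end{theorem}

To state the value of $c_{max}$, let $D(k)=2\cosh k+m-2$ and $\hat f(k)=\int f(t)e^{-ikt}dt$, and define
\begin{equation}\label{J}
J=\inf_{f\neq0}\ \Big(\frac1{2\pi}\int_{\mathbb R}D(k)|\hat f(k)|^2dk\Big)^3\Big/\Big(\int_{\mathbb R}|f(t)|^3dt\Big)^2 .
\end{equation}
The infimum is over the real $f\in L^2$ for which the numerator is finite.

\begin{theorem}\label{T2}
(a) Let $\cosh\kappa\le3$, and define $\omega\in(0,\pi]$ by $2\cos\omega=2-m$. Then
\begin{equation}\label{cmax}
c_{max}=\frac{J}{6\pi\sinh^3\kappa}.
\end{equation}
As $c\uparrow c_{max}$ we have $\Lambda\to1$, and
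\begin{equation}\label{sum}
\int_0^{c_{max}}\log\Lambda\,dc=\frac83\tanh^3\frac\kappa2,\qquad
\liminf_{c\uparrow c_{max}}\ \log\Lambda(c)\,\log\frac1{c_{max}-c}\ \ge\ 2\pi\omega .
\end{equation}
For $\kappa=1.43$ we have $0.4805<c_{max}<0.4832$.

(b) Let $\cosh\kappa>3$. Then $\Lambda(c_{max})>1$, and $c_{max}$ is the first positive value of $c$ at which the Moser curve, taken for complex $\theta$, acquires a cusp.
\end{theorem}

\begin{theorem}\label{T3}
Let $\cosh\kappa\le3$. The image under $\Phi$ of the region $\xi,\eta\ge0$, $\xi\eta<c_{max}$ contains every bounded orbit other than $S$. It also contains a punctured neighborhood of $S$.
\end{theorem}

Below, $R$ is the radius of convergence of $\mu(I)$, so that $R=\frac14c_{max}\sinh^2\kappa$. The letter $C$ denotes constants that may depend on $\kappa$.

\section{Invariant cylinders}

We call a \emph{cylinder} a pair $(Q,\mu)$ with $\operatorname{Re}\mu>0$ and $Q=\sum q_ne^{n\theta}$, where $q$ is even and summable and
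\begin{equation}\label{cyl}
q_n=\frac{(m+2)q_n-(q*q)_n}{2\cosh n\mu}.
\end{equation}
The right side improves the norm $\|q\|_r=\sum|q_n|e^{r|n|}$ from $r$ to $r+\operatorname{Re}\mu$. Hence $Q$ is entire and satisfies the first equation (\ref{Qeq}). For the same reason, convergence or holomorphic dependence of cylinders in one of these norms implies the same in all of them. For small $I$ the Moser series give cylinders.

Let $\av{\cdot}$ be the mean over the period $2\pi i$. We define the action $I$ and the energy $E$ of any cylinder by
\begin{gather}
\nu I=\av{Q\,\partial_\theta Q^+}=\sum_{n\in\mathbb Z}n\sinh(n\mu)\,q_n^2,\label{act}\\
E=\int_\theta^{\theta+\mu}Q(\tau-\mu)Q'(\tau)\,d\tau-QQ^++\tfrac{m+2}2Q^2-\tfrac13Q^3 .\label{E}
\end{gather}
By (\ref{Qeq}) the derivative of $E$ in $\theta$ vanishes, and taking the mean gives $E=\nu\mu I+\frac16\av{Q^3}$. Now $\frac16\av{Q^3}$ is the value of the functional $\av{\frac{m+2}2Q^2-QQ^+-\frac13Q^3}$. This functional is stationary in $Q$, and its derivative in $\mu$ is $-\nu I$. Along any family of cylinders we therefore have
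\begin{equation}\label{dE}
d\av{Q^3}=-6\nu I\,d\mu,\qquad dE=\nu\mu\,dI .
\end{equation}

Let $(\dot Q,\dot\mu)$ solve the linearization of (\ref{cyl}). Both $Q'$ and $Y=\dot Q+(\dot\mu/\mu)\theta Q'$ solve the recurrence $Y^++Y^-=(m+2-2Q)Y$. Their Wronskian
\[
W=Q'(\theta+\mu)Y(\theta)-Y(\theta+\mu)Q'(\theta)
\]
is entire and has the periods $\mu$ and $2\pi i$, so it is constant. An integration by parts in $\av W$ gives $W=\nu\dot I$. Thus the second equation (\ref{Qeq}) says precisely that the parameter $I$ of the Moser family is its action.

A \emph{cusp} is a point with $Q'(\theta_0)=Q'(\theta_0+\mu)=0$. By the recurrence, $Q'$ then vanishes on $\theta_0+\mu\mathbb Z$. A family that is analytic in $I$ has no cusps, since $W=\nu$. The converse also holds.

\begin{lemma}\label{L1}
Near a cylinder without cusps, the cylinders form a holomorphic curve on which $I$ is a coordinate.
\end{lemma}

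\begin{proof}
We work with $\|q\|_r$ for $r>\operatorname{Re}\mu$. The right side of (\ref{cyl}) has a compact derivative. So (\ref{cyl}), together with the value of $I$, defines a holomorphic Fredholm map of index zero in $(q,\mu)$, and it suffices to show that its derivative is injective.

If $\dot I=0$, then $W=0$ and $Y/Q'$ has period $\mu$. A pole of $Y/Q'$ would be a cusp, so $Y/Q'$ is entire. Its derivative is doubly periodic, hence constant, and the period $\mu$ forces $Y/Q'$ itself to be constant. Its increment over $2\pi i$ is $2\pi i\dot\mu/\mu$, so $\dot\mu=0$. Then the even function $\dot Q$ is a multiple of the odd function $Q'$, so $\dot Q=0$.
\end{proof}

\section{Signs of the coefficients}

Write $\mu=\kappa-\sum_{k\ge1}\mu_kI^k$, let $[I^k]$ denote a Taylor coefficient, and put
\[
G_j(I)=\sum_{n\ge1}nA_n(I)\,e^{-nj\mu(I)},\qquad j\ge0 .
\]

\begin{lemma}\label{L2}
For all $k,l\ge1$ and $j\ge0$,
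\[
\mu_k\ge0,\qquad [I^k]\av{Q^l}\ge0,\qquad [I^k]q_0\le2\nu\mu_k,\qquad 0\le[I^k]G_j\le4\nu^2\mu_k .
\]
\end{lemma}

\begin{proof}
We identify these numbers with the leading terms of certain Gaussian cumulants. All series in the auxiliary variable $g$ are formal.

\emph{i) An operator normal form.} On polynomials in $s$ let $a=d/ds$, $a^*=s-d/ds$ and $\cN=a^*a$. Let $|n\rangle$ be the normalized Hermite polynomials, so that $\cN|n\rangle=n|n\rangle$. Put $V(s)=s^3/(3\nu)$ and $\cT=e^{gV}\lambda^{-\cN}$. From $[a,a^*]=1$, $s=a+a^*$ and $\lambda^{-\cN}a\lambda^{\cN}=\lambda a$ we get
\begin{equation}\label{heis}
\cT s\cT^{-1}+\cT^{-1}s\cT=(m+2)s-gs^2,\qquad [\cT s\cT^{-1},s]=\nu .
\end{equation}

Let $\mathcal W_d$ be the set of series $\sum g^rB_r$ in which $B_r$ is a polynomial in $a,a^*$ of degree at most $r+d$. The \emph{symbol} of such a series is found by keeping the terms of degree $r+d$ in each $B_r$ and setting $g=1$, $a=\sqrt Ie^\theta$, $a^*=\sqrt Ie^{-\theta}$. The symbol of a product is the product of the symbols. A commutator lowers the degree by two, and its symbol is the Poisson bracket. In particular, the elements of $\mathcal W_2$ without a $g^0$ term form a Lie algebra, which contains $gV$.

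In this algebra there are elements $\chi$ and $h=h(\cN)$ such that
\[
\cT=e^\chi\cD e^{-\chi},\qquad \cD=\lambda^{-\cN}e^{h(\cN)} .
\]
Indeed, by the Baker--Campbell--Hausdorff formula they can be found order by order. A term $a^{*i}a^j$ with $i\ne j$ is removed by $\chi$, with the divisor $\lambda^{j-i}-1$, and a term with $i=j$ goes into $h$.

Let $H(I)$ be the symbol of $h$, and let $\hat s=e^{-\chi}se^\chi\in\mathcal W_1$. Conjugation by $\cD$ acts on symbols as the shift of $\theta$ by $\kappa-H'(I)$. Conjugating (\ref{heis}) by $e^{-\chi}$ and taking symbols therefore gives (\ref{Qeq}). By the uniqueness of the normal form, $\mu=\kappa-H'$, and the symbol of $\hat s$ is $Q$ up to a shift of $\theta$ depending on $I$. This shift does not affect $\av{Q^l}$ or $q_nq_{-n}$.

\emph{ii) A chain of matrices.} Let $X_j$, $j\in\mathbb Z$, be centered Gaussian Hermitian $N\times N$ matrices with
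\[
\mathbb E\,(X_i)_{\alpha\beta}(X_j)_{\gamma\delta}=\lambda^{-|i-j|}\delta_{\alpha\delta}\delta_{\beta\gamma}.
\]
They form a stationary Markov chain with transition operator $\lambda^{\Delta-X\cdot\nabla}$. Let $\mathcal V$ be the Vandermonde determinant of the eigenvalues $s_1,\dots,s_N$. On polynomials invariant under unitary conjugation we have the classical formula $\Delta f=\mathcal V^{-1}\sum\partial_{s_i}^2(\mathcal Vf)$. Hence multiplication by $\mathcal V$ identifies them with the antisymmetric polynomials, and turns the transition operator into $\lambda^{N(N-1)/2}(\lambda^{-\cN})^{\otimes N}$. The constant $1$ becomes a multiple of $\Omega=|0\rangle\wedge\dots\wedge|N-1\rangle$, and the expectation becomes the component along $\Omega$. It follows that
\[
Z_M=\mathbb E\exp\Big(g\sum_{|j|\le M}\tr V(X_j)\Big)
=\lambda^{(2M+1)N(N-1)/2}\,\langle\Omega|(\cT^{\otimes N})^{2M+1}|\Omega\rangle .
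\]

Let $\mathbb E_M$ and ${\rm Cov}_M$ refer to this weight divided by $Z_M$, and let $\cD|n\rangle=d_n|n\rangle$. At each order in $g$ only finitely many states occur. At each order, too, the powers of $\cD^{\otimes N}/(d_0\cdots d_{N-1})$ tend to the projection on $\Omega$. Therefore, as $M\to\infty$, coefficient by coefficient,
\begin{align}
(2M+1)^{-1}\log Z_M&\to\sum_{n<N}h(n),\label{m1}\\
\mathbb E_M\tr X_0^l&\to\sum_{n<N}\langle n|\hat s^{\,l}|n\rangle,\label{m2}\\
{\rm Cov}_M(\tr X_0,\tr X_j)&\to\sum_{n<N\le n'}\langle n|\hat s|n'\rangle\langle n'|\hat s|n\rangle\,(d_{n'}/d_n)^j .\label{m3}
\end{align}

The coefficients on the left are sums of joint cumulants of monomials in the matrix entries. By Wick's formula these are sums of products of covariances, so they are non-negative. Moreover $\nu\tr V(X)=N\tr X+\frac13{:}\tr X^3{:}$, and the cumulants involving the Wick-ordered term are non-negative as well. Hence a cumulant can only increase when $\tr X_i$ is replaced by $(\nu/N)\tr V(X_i)$. Let $F_r$ be the coefficient of $g^r$ in (\ref{m1}). Then the coefficient of $g^r$ in (\ref{m2}) for $l=1$ is at most $(\nu/N)(r+1)F_{r+1}$. The one in (\ref{m3}) is at most $(\nu/N)^2(r+1)(r+2)F_{r+2}$.

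\emph{iii) The limit $N\to\infty$.} The non-zero matrix elements of $a^{*i}a^j$ near the level $n$ are $n^{(i+j)/2}(1+O(1/n))$. Also, exactly $b$ pairs $n<N\le n'$ have $n'-n=b$. The coefficients of $g^{2k}$ in (\ref{m1}), of $g^{2k-l}$ in (\ref{m2}) and of $g^{2k-2}$ in (\ref{m3}) are therefore
\[
\frac{\mu_kN^{k+2}}{(k+1)(k+2)},\qquad \frac{N^{k+1}}{k+1}[I^k]\av{Q^l},\qquad N^k[I^k]G_j,
\]
respectively, up to lower powers of $N$. (If $2k<l$, then $[I^k]\av{Q^l}=0$.) The inequalities of step ii) now give the lemma.
\end{proof}

In particular $\operatorname{Re}\mu(I)\ge\mu(|I|)$ for $|I|<R$. Next we recover the individual harmonics from the $G_j$.

\begin{lemma}\label{L3}
If $r<R$ and $\mu(r)>0$, then $q_0$ and all the $A_n$ converge for $|I|<r$.
\end{lemma}

\begin{proof}
For $q_0$ this follows from Lemma \ref{L2}. That lemma also bounds the $G_j$ on $|I|<r$, uniformly in $j$. Hence
\[
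B(\zeta,I)=\prod_{n\ge1}(1-\zeta e^{-n\mu})\sum_{j\ge0}G_j\zeta^j=\sum_{l\ge0}b_l(I)\zeta^l
\]
is holomorphic for $|\zeta|<1$, $|I|<r$. For small $I$ Moser's theorem gives $|A_n|\le(C|I|)^n$, and the sum over $j$ equals $\sum_nnA_n/(1-\zeta e^{-n\mu})$. So $B$ is entire in $\zeta$ for small $I$.

The subharmonic functions $l^{-1}\log|b_l|$ are thus locally bounded above, and tend to $-\infty$ on a small disc. A sequence of subharmonic functions that is locally bounded above either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{loc}$ (H\"ormander 1983, Theorem 4.1.9). Here only the first case is possible. So $B$ is holomorphic for all $\zeta$ and $|I|<r$, and the formula
\[
nA_n=B(e^{n\mu},I)\Big/\prod_{k\ne n}\big(1-e^{(n-k)\mu}\big)
\]
gives the continuation of $A_n$.
\end{proof}

\section{The limiting Moser curve}

Let $(0,I_*)$ be the largest interval on which the Moser cylinders continue as an analytic family of \emph{real} cylinders, i.e.\ with $q_n$ real and $\mu>0$. By Pringsheim's theorem, a series with non-negative coefficients is singular at the positive point of its circle of convergence. Hence all the series of Lemma \ref{L2} converge for $|I|<I_*$, and $I_*\le R$. On $(0,I_*)$ the function $\mu$ is concave and decreasing, and $I_*\le\kappa/\mu_1$ is finite by (\ref{low}). Let $\mu_*\ge0$ be the limit of $\mu$ at $I_*$. We shall prove that $R=I_*$.

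For any real cylinder put $L=\pi/\mu$ and
\[
U(t)=m-Q(i\pi+i\mu t)=\sum_nw_ne^{in\mu t},\qquad w_n=m\delta_{n0}-(-1)^nq_n .
\]
The function $U$ is even, real on the real axis and $2L$-periodic. The Moser curve is recovered from $Q(\mu s)=m-U(L-is)$. Equation (\ref{Qeq}) becomes
\begin{equation}\label{wave}
DU:=U(t+i)+U(t-i)+(m-2)U=U^2,\qquad\text{or}\qquad U=K*U^2,
\end{equation}
where $\hat K=1/D(k)$. The zeros of $D(k)$ lie at distance at least $\omega$ from the real axis (we put $\omega=\pi$ for $m>4$). Shifting the contour gives $|K(t+is)|\le C_\sigma e^{-\sigma|t|}$ for $|s|\le\frac12$ and any $\sigma<\omega$.

\begin{lemma}\label{L4}
The functions $U$ of all real cylinders are uniformly bounded in each strip $|\operatorname{Im}t|\le b$.
\end{lemma}

\begin{proof}
For $\varphi=e^{-(t-t_0)^2}$ we have $|D\varphi|\le C\varphi$. Hence $\int U^2\varphi=\int U\,D\varphi\le C(\int U^2\varphi)^{1/2}$, and $\int U^2\varphi\le C$ for every real $t_0$. Then $U=K*U^2$ is bounded for $|\operatorname{Im}t|\le\frac12$. Each further use of this equation widens the strip by $\frac12$.
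\end{proof}

\begin{lemma}\label{L5}
We have $w_0>w_1>w_2>\dots>0$ for $0<I<I_*$, and also for every non-constant cylinder that is a limit of these.
\end{lemma}

\begin{proof}
Call an even sequence \emph{monotone} if it is non-negative and non-increasing in $|n|$. This property is closed and is preserved by convolution. Since $w_n=(w*w)_n/D(n\mu)$, a non-constant monotone solution is strictly positive and strictly decreasing. It remains to show that the property is open.

Near a given cylinder, and for $M$ large, the equations with $|n|>M$ define a contraction for the tail $(w_n)_{|n|>M}$. Its parameters are $w_0,\dots,w_M$ and $\mu$. Suppose that $w_0\ge\dots\ge w_M\ge|w_{M+1}|$. The iterates starting from the zero tail then increase termwise to the true tail, so they do not exceed $w_M$ at $n=M+1$. By induction each of them, joined to $w_0,\dots,w_M$, is monotone. So $w$ is monotone, which proves openness. The same argument applies for small $I$ with $M=1$, because $w_0\simeq m$, $w_1\simeq\sqrt I$, $w_2=O(I)$ and $D(2\kappa)>D(\kappa)=2m$.
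\end{proof}

\emph{The case $\mu_*>0$.} By Lemma \ref{L4} the family accumulates on a cylinder with action $I_*$, which is therefore non-constant. It has a cusp, since otherwise Lemma \ref{L1} would continue the family beyond $I_*$. Suppose that $R>I_*$. By Lemma \ref{L3}, $w_0$ and all the $w_n^2$ are holomorphic at $I_*$. Since $w_n(I_*)>0$, so are $w_1,\dots,w_M$. The contraction in Lemma \ref{L5} makes the tail holomorphic too, and again the family continues beyond $I_*$. This contradiction shows that $R=I_*$.

Theorem \ref{T2}(b) is now a consequence of the following lemma.

\begin{lemma}\label{L6}
If $m>4$, then $\mu_*>0$.
\end{lemma}

\begin{proof}
Suppose that $\mu\to0$, and let $\ell_n=2\cosh n\mu-2\le n\mu\sinh n\mu$. By (\ref{act}) and Lemma \ref{L4},
\[
\av{(U^2-mU)^2}=\sum\ell_n^2w_n^2\le(\nu\mu I)^{1/2}\Big(\sum\ell_n^3w_n^2\Big)^{1/2}\to0 .
\]
So $U$ is close to $0$ or to $m$, except on a vanishing fraction of the period. The means $\av{Q^{2l}}=\av{(m-U)^{2l}}$ increase with $I$ by Lemma \ref{L2}, so they never exceed $m^{2l}$. Letting $l\to\infty$ gives $U\ge0$. From $\av{U^2}=m\av U$ we get $\max U\ge m$. Since $\av U=m-q_0$ decreases, $U$ is close to $0$ on a fixed fraction of the period.

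Choose $\delta,\beta>0$ with $m-2-2e^\delta=2\beta$. Consider the intervals composing $\{U<\beta\}$ that meet $\{U<\beta/2\}$. As $U'$ is bounded, each contains a segment of fixed length on which $\beta/2\le U<\beta$. Their number per period is therefore $o(L)$, while their total length is of order $L$. So the length of one of them tends to infinity.

Move its left end to $t=0$ and pass to a limit. We get a bounded solution $U_\infty\ge0$ of (\ref{wave}) with $U_\infty(0)=\beta$ and $U_\infty\le\beta$ for $t\ge0$. The function $\varphi=e^{-\delta t^2+bt}$ satisfies $D\varphi\ge2\beta\varphi$ for all real $b$. Hence
\[
\int U_\infty(2\beta-U_\infty)\,\varphi\,dt\le0 .
\]
As $b\to+\infty$ the integral over $t<0$ tends to $0$ and the integral over $t>0$ tends to $+\infty$. This is a contradiction.
\end{proof}

\section{The value of $c_{max}$}

In this section $m\le4$. Then all zeros of $D$ are imaginary, and
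\[
D(k)=m\prod_{j\in\mathbb Z}(1+k^2/\omega_j^2),\qquad \omega_j=\omega+2\pi j .
\]
Convolution with $K$, which we also denote by $K$, is thus $m^{-1}\prod_jP_j$. Here $P_j=(1-\omega_j^{-2}\partial_t^2)^{-1}$ is convolution with $\frac12|\omega_j|e^{-|\omega_jt|}$. In particular $K(t)$ is positive, even, and decreasing in $|t|$.

We call a smooth odd $2L$-periodic function \emph{strictly positive} if it is positive on $(0,L)$ and has non-zero derivatives at $0$ and $L$. By the maximum principle, each $P_j$ turns a non-zero odd function that is non-negative on $(0,L)$ into a strictly positive one. Hence so does $K$. It follows that $K$ preserves the cone $\mathcal C$ of even, non-negative, $2L$-periodic functions that are non-increasing on $[0,L]$.

We call a \emph{wave} a real cylinder with $U\in\mathcal C$ non-constant. For a wave, $U>0$ and $\max U\ge m$. The function $Y=-U'$ satisfies
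\begin{equation}\label{Y}
Y=2K(UY),
\end{equation}
so it is strictly positive. Therefore the waves form an open subset of the real cylinders. For small $I>0$ the Moser cylinders are waves, since $U=m+2\sqrt I\cos\mu t+O(I)$.

\begin{lemma}\label{L7}
A wave has no cusps.
\end{lemma}

\begin{proof}
First, every real odd periodic solution $f$ of (\ref{Y}) is a multiple of $Y$. Indeed, let $b$ be the least number with $bY-f\ge0$ on $(0,L)$. If $bY-f$ were not zero it would be strictly positive, and $b$ could be reduced.

At a cusp, $U'$ vanishes on $\pm t_0+\Gamma$, where $\Gamma=2L\mathbb Z+i\mathbb Z$. Suppose that $2t_0\notin\Gamma$, and let $\wp$ be the Weierstrass function of $\Gamma$. Then $U'/(\wp(t)-\wp(t_0))$ is an entire odd periodic solution of $Df=2Uf$ that is not a multiple of $Y$. Its real and imaginary parts solve (\ref{Y}), so this is impossible.

If $2t_0\in\Gamma$, then $U'(t+is)=0$ for some $t\in\{0,L\}$ and $s\in\{\frac12,1\}$. The function $t\mapsto-\operatorname{Im}U(t+is)$ is obtained from $2UY$ by the Fourier multiplier $\sinh(sk)/(kD(k))$. For $s=1$ this multiplier is
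\[
\frac{D'(k)}{2kD(k)}=\sum_j\frac1{k^2+\omega_j^2},
\]
which is the operator $\sum\omega_j^{-2}P_j$. For $s=\frac12$ there is the further factor
\[
\frac1{2\cosh(k/2)}=\frac12\prod_{j\ge0}\Big(1+\frac{k^2}{(2j+1)^2\pi^2}\Big)^{-1},
\]
which is a product of operators of the same kind. In both cases the function is strictly positive. Its derivative at $0$ and $L$ is not zero, a contradiction.
\end{proof}

\begin{lemma}\label{L8}
For each $\sigma<\omega$, all waves satisfy $|U(t+is)|\le C_\sigma e^{-\sigma|t|}$ for $|t|\le L$, $|s|\le2$.
\end{lemma}

\begin{proof}
Let $d(t)$ be the distance from $t$ to $2L\mathbb Z$. We claim that for each $\delta>0$ there is an $A$ such that all waves have $U(t)\le\delta$ when $d(t)\ge A$. Otherwise a sequence of waves with $L\to\infty$ converges to a solution of (\ref{wave}) that is non-increasing for $t\ge0$ and at least $\delta$. Its limit at infinity solves $mU=U^2$, so it equals $m$. Thus for any $b$ there are waves with arbitrarily large $L$ and $U\ge3m/4$ on $[-b,b]$.

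On odd periodic functions the compact symmetric operator $\sqrt{2U}K\sqrt{2U}$ preserves positivity on $(0,L)$. By (\ref{Y}) it has the positive eigenfunction $\sqrt UY$ with eigenvalue $1$, so its norm is $1$. Hence $\int fKf\le\int f^2/(2U)$ for odd $f$. Take $f=f_0(t/b)$ with $f_0$ odd and supported in $[-1,1]$. Letting $L\to\infty$ and then $b\to\infty$ gives $1/m\le2/(3m)$, which is false. This proves the claim.

Now let $M=\max Ue^{\sigma d}$ and $k_\sigma=\int Ke^{\sigma|t|}dt$, and take $\delta<1/k_\sigma$. From $U=K*U^2$ and Lemma \ref{L4} we get $M\le k_\sigma\max(\delta M,Ce^{\sigma A})$. So $M$ is uniformly bounded. The estimate extends to the strip as in Lemma \ref{L4}.
\end{proof}

Put $\theta=0$ and $Q(\mu s)=m-U(L-is)$ in (\ref{E}). The constant term is $m^3/6$, and the terms linear in $U$ cancel. By Lemma \ref{L8}, every wave satisfies
\begin{equation}\label{Eest}
|E-m^3/6|\le C_\sigma e^{-2\pi\sigma/\mu}.
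\end{equation}

\begin{lemma}\label{L9}
The waves are exactly the Moser cylinders with $0<I<I_*$, and $\mu_*=0$.
\end{lemma}

\begin{proof}
By Lemmas \ref{L1} and \ref{L7}, each connected component of the set of waves is an analytic arc, parametrized by an open interval of positive values of $I$. By (\ref{dE}), $E$ increases strictly along it. Testing (\ref{Y}) against $\sin\mu t$ gives $2\min U\le D(\mu)\le2\max U$, so $\mu$ is bounded.

Take a sequence tending to an end of the arc. By Lemma \ref{L4} there is a subsequence of one of two kinds.

(i) $\mu\to0$. Then $E\to m^3/6$ by (\ref{Eest}).

(ii) The waves converge to a cylinder with $U\in\mathcal C$. This cannot be a wave, so it is the constant $U=m$. Then $I\to0$, and $D(\mu)\to2m$, i.e.\ $\mu\to\kappa$.

At the upper end only (i) is possible. Since $E$ is strictly increasing, (ii) must hold at the lower end. At $(q,\mu)=(0,\kappa)$ the linearization of (\ref{cyl}) has a simple kernel, and the corresponding eigenvalue crosses zero transversally in $\mu$. By the theorem on bifurcation from a simple eigenvalue (Crandall and Rabinowitz 1971), the nearby non-zero real cylinders form a single curve, parametrized by $q_1$. Waves have $q_1>0$, and that half of the curve consists of the Moser cylinders. So there is only one component. It is the Moser family, and $\mu\to0$ at its upper end.
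\end{proof}

By (\ref{dE}) and (\ref{Eest}) we have $\nu\int_0^{I_*}\mu\,dI=m^3/6$. Since $\mu$ is concave,
\[
\tfrac12\,\mu(I)\,(I_*-I)\le\int_I^{I_*}\mu\,dI\le C_\sigma e^{-2\pi\sigma/\mu(I)} .
\]
So $\mu$ tends to zero more slowly than any power of $I_*-I$. It is therefore singular at $I_*$, and $R=I_*$. Written in terms of $c$, the last two relations give (\ref{sum}).

\emph{The variational formula.} Since $\av{Q^2}=m\av Q$, we have $\av{U^3}=m^3-\av{Q^3}$. Therefore, as $\mu\to0$,
\begin{equation}\label{U3}
\int_{-L}^LU^3dt=12\pi\nu I+2L(m^3-6E)\to12\pi\nu R .
\end{equation}
By Lemma \ref{L8}, a subsequence of waves converges to a solution $U_\infty$ of (\ref{wave}) that decays exponentially in a strip. It has $\int U_\infty DU_\infty=\int U_\infty^3=12\pi\nu R$. Using it in (\ref{J}) gives $J\le12\pi\nu R$.

For the opposite inequality we use the dual form of (\ref{J}),
\[
J^{-1/3}=\sup\Big\{\int_{\mathbb R}gKg\,dt:\ \|g\|_{3/2}=1\Big\}.
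\]
By the Riesz rearrangement inequality and truncation, it is enough to take $g$ non-negative, even, non-increasing in $|t|$ and of compact support. Fix such a function $g_0$. Let $\beta_L$ be the maximum of $\int_{-L}^LgKg$ over $g\in\mathcal C$ with $\|g\|_{L^{3/2}(-L,L)}\le1$. It is attained, because this set is weakly compact and $K$ is a compact operator. Since $K>0$, we have $\beta_L\ge\int_{\mathbb R}g_0Kg_0$ for large $L$.

Let $g$ be a maximizer, $f=Kg$ and $g_1=f^2/\|f\|_3^2$. Then $g_1\in\mathcal C$ has norm $1$. The H\"older and Cauchy--Schwarz inequalities give
\[
\beta_L=\int gf\le\|f\|_3=\int g_1Kg\le\Big(\int g_1Kg_1\Big)^{1/2}\beta_L^{1/2}\le\beta_L .
\]
So equality holds in H\"older's inequality, and $g=g_1$. Then $U=f/\beta_L^2$ solves (\ref{wave}), with $\int_{-L}^LU^3=\beta_L^{-3}$. For large $L$ this is less than $2Lm^3$, so $U$ is non-constant and is a wave. By Lemma \ref{L9} and (\ref{U3}), $\beta_L^{-3}\to12\pi\nu R$. Taking the supremum over $g_0$ gives $12\pi\nu R\le J$. Thus $12\pi\nu R=J$, which is (\ref{cmax}).

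\emph{Explicit bounds.} The trial function $f=e^{-2bt^2}$ in (\ref{J}) gives an upper bound for every $b>0$. For a lower bound we use the sharp Hausdorff--Young inequality (Beckner 1975), $\|f\|_3^6\le\frac34\|\hat f\|_{3/2}^6$, where the last norm refers to $dk/2\pi$. By H\"older's inequality, $\|\hat f\|_{3/2}^6\le(\int D|\hat f|^2\frac{dk}{2\pi})^3\int D^{-3}\frac{dk}{2\pi}$. Hence
\begin{equation}\label{bounds}
\frac{4}{9\sinh^3\kappa\,\int D^{-3}dk}\ \le\ c_{max}\ \le\ \frac{(e^b+\cosh\kappa-2)^3}{\sqrt{\pi b}\,\sinh^3\kappa}.
\end{equation}
With $\cos\alpha=\cosh\kappa-2$ we have $\int D^{-1}dk=\alpha/\sin\alpha$. Differentiating twice in $m$,
\[
\int D^{-3}dk=\frac{\alpha(1+2\cos^2\alpha)-3\sin\alpha\cos\alpha}{8\sin^5\alpha}.
\]
For $\kappa=1.43$ we have $\cos\alpha=0.209004$, $\alpha=1.36024$, $\sinh^3\kappa=7.64182$ and $\int D^{-3}dk=0.121026$. With $b=0.2$ the two sides of (\ref{bounds}) are $0.48055$ and $0.48316$. This completes the proof of Theorem \ref{T2}.

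\section{Convergence of the transformation}

We now prove Theorem \ref{T1}, using $R=I_*$, which has been shown for all $\kappa$.

(a) The signs are given by Lemma \ref{L2}, and $\operatorname{Re}\mu(I)\ge\mu(|I|)>0$ for $|I|<R$. The function $\mu$ is singular at $R$ and has a finite limit there. So $e^{\pm\mu}$ are singular at $R$ as well.

(b) For $|\xi\eta|$ small, some iterate of $(\xi,\eta)$ under the normal form lies in Moser's neighborhood of the origin. Since (\ref{map}) and its inverse are polynomial, the conjugacy extends $\Phi$ to a set $|\xi\eta|<\rho$, as in da Silva Ritter et al.\ (1987). The analytic family of cylinders extends it further to all complex $(\xi,\eta)$ with $\xi\eta\in\mathcal O$. Here $\mathcal O$ is a complex neighborhood of $[0,c_{max})$. The series $q_0$ and $A_n$ converge by Lemma \ref{L3}, and the signs in (\ref{harm}) follow from Lemma \ref{L5}. The sum over $n$ converges for all $\theta$ because $Q$ is entire.

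(c) Suppose that the Taylor series of a canonical $\Phi$ converges for $|\xi|<r_1$, $|\eta|<r_2$. The terms of $p^3$ that depend only on $\xi\eta$ form the series $\av{Q^3}$, which thus converges for $|c|<r_1r_2$. By (\ref{dE}) so does $\mu$, and hence $r_1r_2\le c_{max}$.

For our symmetric choice of $\Phi$ the domain of convergence is symmetric and logarithmically convex. So it contains $|\xi|,|\eta|<\sqrt{r_1r_2}$. For each $|c|<r_1r_2$ we then have a cylinder, since $\operatorname{Re}\mu>0$, and $Q$ is entire in $\theta$. Thus $\Phi$ is holomorphic on $|\xi\eta|<r_1r_2$, and its Taylor series converges there. The domain is therefore of the form $|\xi\eta|<c_\Phi$.

Finally, take $\mathcal O$ bounded, simply connected and symmetric about the real axis, with $\mathcal O\cap\mathbb R=(-\rho,c_{max})$. Let $\psi$ map a disc $|\tilde c|<\tilde\rho$ conformally onto $\mathcal O$, with $\psi(0)=0$ and $\psi'(0)=1$. It maps $[0,\tilde\rho)$ onto $[0,c_{max})$. Put $\gamma=(\psi(\tilde\xi\tilde\eta)/\tilde\xi\tilde\eta)^{1/2}$. Then $\Phi(\gamma\tilde\xi,\gamma\tilde\eta)$ is a normalizing transformation, with multiplier $\Lambda\circ\psi$. It is holomorphic for $|\tilde\xi\tilde\eta|<\tilde\rho$, so its Taylor series converges there.

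\section{Island of stability}

We now prove Theorem \ref{T3}. Let $m\le4$, and let $\mathcal M$ be the image under $\Phi$ of the region $\xi,\eta>0$, $\xi\eta<c_{max}$. It is invariant, and it is open because $\Phi$ preserves area. Consider the points at which the sequence $p_j$ has a local minimum, i.e.\ $p_{\pm1}\ge p_0$. By (\ref{rec}) they form the lens
\[
\mathcal L=\{0\le p_0\le m,\quad p_0\le p_1\le p_0+p_0(m-p_0)\},
\]
whose corners are $O$ and $S$.

We first show that $\mathcal L\setminus\{O,S\}\subset\mathcal M$. Consider the arcs
\[
(p_0,p_1)=\big(Q(\mu s,I),\,Q(\mu s+\mu,I)\big),\qquad -\tfrac12\le s\le\tfrac12,\quad 0<I<R .
\]
They shrink to $O$ as $I\to0$. By Lemmas \ref{L8} and \ref{L9} they shrink to $S$ as $I\to R$. So they define a continuous map of the closed rectangle $|s|\le\frac12$, $0\le I\le R$.

Since $Q$ is even, the side $s=-\frac12$ is mapped into the line $p_1=p_0$, and the side $s=\frac12$ into the parabola $p_{-1}=p_0$. Each image is a path from $O$ to $S$ in a graph over the $p_0$ axis. It therefore covers the corresponding edge of $\mathcal L$, and is homotopic to that edge within the graph. So the image of the boundary of the rectangle winds once around every interior point of $\mathcal L$. All these points are therefore covered by the arcs.

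\emph{Bounded orbits.} Let $p_*=\inf_jp_j$ for a bounded orbit. The closure of the orbit contains a point with $p_0=p_*$ and $p_{\pm1}\ge p_*$. This point lies in $\mathcal L$, so $0\le p_*\le m$. There are three cases.

a) If $0<p_*<m$, the point lies in $\mathcal M$. Since $\mathcal M$ is open and invariant, so does the orbit.

b) If $p_*=m$, then $p_{j+1}-2p_j+p_{j-1}=p_j(m-p_j)\le0$ for all $j$. A bounded concave sequence is constant, so the orbit is $S$.

c) If $p_*=0$, the orbit contains points $\Phi(\xi,\eta)$ with $(\xi,\eta)$ arbitrarily small. If $\xi<0$, a forward iterate has $|\xi|\gg|\eta|$ while both are still small. There $p\simeq\frac12(\xi+\eta)\sinh\kappa<0$, contrary to $p_*=0$. So $\xi\ge0$, and backward iteration gives $\eta\ge0$.

\emph{The neighborhood of $S$.} Take any sequence of points different from $S$ and tending to $S$. After rescaling, and along a subsequence, the deviations $p_j-m$ tend to a non-zero solution of $z_{j+1}+z_{j-1}=2z_j\cos\omega$. For $0<\omega\le\pi$ such a solution changes sign infinitely often, so $z_j<\min(z_i,z_k)$ for some $i<j<k$. The same then holds for the orbits far enough along the subsequence. Each of them has a local minimum, so it meets $\mathcal L\setminus\{O,S\}$ and lies in $\mathcal M$. Hence $\mathcal M$ contains a punctured neighborhood of $S$, and Theorem \ref{T3} is proved.

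By (\ref{sum}), $\Lambda$ approaches $1$ at most logarithmically fast in $c_{max}-c$. The curves that reach closest to $S$ are thus crowded into a very narrow range of $c$, where the series converge extremely slowly. This is a plausible explanation of the hole seen in computations with truncated series.

\section{Conclusions}

We studied the Moser normal form of the H\'enon map far from the unstable point, by analytical means. The main results are the following:

1) For every $\kappa>0$ the coefficients of $\kappa-\log\Lambda(c)$ are non-negative. The radius of convergence $c_{max}$ is the value of $c$ at which the family of real Moser curves with $c>0$ degenerates.

2) For $\cosh\kappa\le3$ the radius is given exactly by (\ref{cmax}), and is bounded in closed form by (\ref{bounds}). For $\kappa=1.43$ it lies between $0.4805$ and $0.4832$. At this limit $\Lambda=1$ and the central arcs of the Moser curves shrink to $S$.

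3) For $\cosh\kappa>3$ the family ends at a cusp, with $\Lambda>1$. The change occurs exactly where $S$ ceases to be elliptic.

4) All the curves with $0<c<c_{max}$ are given by the convergent formula (\ref{harm}), or by a convergent non-canonical Taylor series. For $\cosh\kappa\le3$ they contain, together with the asymptotic curves, every bounded orbit other than $S$. This includes all the other periodic orbits, all KAM curves, and the chaotic layers inside the island.

5) The canonical Taylor series of $\Phi$ converges in a domain bounded by a hyperbola $|c|=c_\Phi\le c_{max}$. The computations of HCE suggest that $c_\Phi=c_{max}$. This equality, and the form of Theorem \ref{T3} for $\cosh\kappa>3$, remain open.

\section*{References}
{\small\parindent=0pt\parskip=2pt

Albert J and Levandosky S 2026 Total positivity and spectral properties of linearized operators, arXiv:2603.23876

Beckner W 1975 \emph{Ann. Math.} {\bf 102} 159

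Benjamin T B, Bona J L and Bose D K 1990 \emph{Phil. Trans. R. Soc.} A {\bf 331} 195

Br\'ezin E, Itzykson C, Parisi G and Zuber J B 1978 \emph{Commun. Math. Phys.} {\bf 59} 35

Contopoulos G and Harsoula M 2015 \emph{J. Phys.} A {\bf 48} 335101

Contopoulos G, Harsoula M and Efthymiopoulos C 2016 Analytical study of chaos and applications, arXiv:1603.09515

Crandall M G and Rabinowitz P H 1971 \emph{J. Funct. Anal.} {\bf 8} 321

da Silva Ritter G L, Ozorio de Almeida A M and Douady R 1987 \emph{Physica} D {\bf 29} 181

Efthymiopoulos C, Contopoulos G and Katsanikas M 2014 \emph{Celest. Mech. Dyn. Astron.} {\bf 119} 331

Gross D J and Klebanov I R 1990 \emph{Nucl. Phys.} B {\bf 344} 475

Harsoula M, Contopoulos G and Efthymiopoulos C 2015 Analytical description of the structure of chaos, arXiv:1502.00664

Herrmann M 2010 Unimodal wave trains and solitons in convex FPU chains, arXiv:0901.3736

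H\"ormander L 1983 \emph{The Analysis of Linear Partial Differential Operators I} (Berlin: Springer)

Matytsin A and Zaugg P 1997 Kosterlitz--Thouless phase transitions on discretized random surfaces, arXiv:hep-th/9611170

Moser J 1956 \emph{Commun. Pure Appl. Math.} {\bf 9} 673

Parisi G 1990 \emph{Phys. Lett.} B {\bf 238} 213
\par}

\end{document}
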